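\documentclass{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath,mathrsfs}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\usepackage[left=3cm,right=3cm,top=4cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mf}{\mathscr{F}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Rough flux and stochastic forcing: a short proof]{A short proof of well-posedness for scalar conservation laws with rough flux and stochastic forcing}
\author{Claude}
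\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hofmanov\'a's theorem on existence, uniqueness, reduction and $L^1$-contraction for kinetic solutions of scalar conservation laws with a rough path in the flux and an It\^o source term. Solutions are built by alternating a transport-collapse step with a scalar stochastic differential equation. The rough path and the Wiener process never act at the same time, so no joint lift and no stochastic flow is needed. Uniqueness follows from one application of It\^o's product rule and one commutator bound, without truncation. The noise coefficient only has to be Lipschitz continuous.
\end{abstract}

\subjclass[2020]{60H15, 35R60, 35L65, 60L50}
\keywords{scalar conservation laws, rough paths, kinetic solution, transport-collapse, operator splitting}

\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem
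\begin{equation}\label{eq}
\begin{split}
\dd u+\diver\big(A(x,u)\big)\,\dd z&=g(x,u)\,\dd W,\qquad t\in(0,T),\ x\in\R^N,\\
u(0)&=u_0.
\end{split}
\end{equation}
Here $z=(z^1,\dots,z^M)$ is a deterministic rough signal, $W=(W^1,\dots,W^K)$ is a Wiener process, $A$ and $g$ take values in $\R^{N\times M}$ and $\R^K$, and the source term is an It\^o integral. Hofmanov\'a \cite{H16} introduced a notion of kinetic solution for \eqref{eq} and proved that the problem is well posed. Our aim is to prove her theorem, with the same notion of solution, by a much shorter argument.

For the deterministic equation, the entropy theory is due to Kru\v{z}kov \cite{K70} and the kinetic formulation to Lions, Perthame and Tadmor \cite{LPT}. Perthame \cite{P02} obtained uniqueness by mollifying the kinetic equation, and showed that the same computation reduces weak limits of approximations to genuine solutions. The equation with It\^o forcing,
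$$\dd u+\diver\big(A(u)\big)\,\dd t=g(x,u)\,\dd W,$$
was treated with entropy methods in \cite{Kim,FN} and with kinetic methods by Debussche and Vovelle \cite{DV}; see also \cite{H15,DoV,GK}. For the equation with rough flux,
$$\dd u+\diver\big(A(x,u)\big)\,\dd z=0,$$
Lions, Perthame and Souganidis \cite{LPS13,LPS14} removed the rough terms by transporting test functions along characteristics. Gess and Souganidis \cite{GS} extended this to several signals and $x$-dependent fluxes, and Gess, Perthame and Souganidis \cite{GPS} proved convergence of the transport-collapse scheme of Brenier \cite{B84} and Giga and Miyakawa \cite{GM} in that setting. Other rough path approaches are found in \cite{FG,DGHT}.

To our knowledge, \cite{H16} contains the only proof for the combined problem \eqref{eq}. Existence is obtained there from a BGK model whose characteristics are driven by $z$ and $W$ together. This calls for the joint rough path lift of \cite{DOR}, a weak theory for a rough transport equation, a fixed point argument, and an approximation step to recover the It\^o integral. The uniqueness part involves a study of the atoms of the kinetic measure, a restart lemma and a spatial truncation. None of these steps is needed below.

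Let us describe the argument. For existence, we solve $\dd u=g(x,u)\,\dd W$ separately for each $x$ between the points of a time grid, and apply one transport-collapse step at each grid point. The resulting process satisfies the kinetic formulation \emph{exactly}, once the flow in the test function is frozen between grid points. This identity gives the energy estimate, and it passes to the weak limit because it is linear. The transport-collapse step is that of \cite{GPS}, and the use of the transported function $\xi$ as an energy weight comes from \cite{GS}. Splitting off the source term has been used for stochastic equations without rough flux in \cite{HR,Ba,KS,KN}.

For uniqueness we keep the strategy of \cite{GS,H16}: mollify along characteristics, and restart the characteristics on short time intervals. As in \cite{GK}, It\^o's formula is applied to the mollified equation, and the noise terms combine into a square, as found in \cite{DV}. Three observations shorten the proof. First, with a left-continuous representative and half-open time intervals, atoms of the kinetic measure need no separate treatment, even at $t=0$. Second, the kinetic measure and the It\^o correction form one signed measure, and a single commutator bound handles both. Third, increments in time are integrable on the whole space, so there is nothing to truncate.

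The paper is arranged as follows. Section \ref{sec:def} contains the definitions and the statement, Theorem \ref{thm:main}. Section \ref{sec:rough} records the facts about rough differential equations that we quote; apart from these we use only standard stochastic calculus and functional analysis. Contraction, reduction and uniqueness are proved in Section \ref{sec:contraction}, and existence in Section \ref{sec:existence}.

\section{Definitions and the main result}\label{sec:def}

Let $W$ be a Wiener process on a stochastic basis $(\Omega,\mf,(\mf_t),\mathbb P)$ satisfying the usual conditions. Initial data are $\mf_0$-measurable. We assume that $z$ has a lift $\mathbf z$ to a geometric H\"older $p$-rough path with $p\in(2,3)$. Put $a=\partial_uA$, $b=\diver_xA$ and $G^2=|g|^2$. Our hypotheses are
\begin{equation}\label{hyp}
a,b\in\mathrm{Lip}^{\gamma+2}\ \text{ for some }\gamma>p,\qquad g\text{ is Lipschitz},\qquad b(\cdot,0)=0,\qquad g(\cdot,0)=0.
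\end{equation}
As in \cite{FV}, a function is in $\mathrm{Lip}^\beta$ if it is bounded together with its derivatives up to order $\lfloor\beta\rfloor$, and the highest ones are H\"older continuous with exponent $\beta-\lfloor\beta\rfloor$. These are the hypotheses of \cite{H16}, except that $g\in\mathrm{Lip}^{\gamma+3}$ is required there. Note that $|g(x,\xi)|\le C|\xi|$.

\subsection{Notations}

Points of $\R^{N+1}=\R^N\times\R$ are written $X=(x,\xi)$, $Y=(y,\eta)$ or $Z$. We write $\langle f,h\rangle=\int fh\,\dd X$, and $\mu(h)=\int h\,\dd\mu$ for a measure $\mu$. The norm of $L^q(\R^N)$ or $L^q(\R^{N+1})$ is $\|\cdot\|_q$. Constants $C$ depend only on $T$, $\mathbf z$, the coefficients, the dimensions and a fixed mollifier.

Let $H=\ind_{0>\xi}$ and
$$\K=\{f\in L^\infty(\R^{N+1}):\ 0\le f\le1,\ \partial_\xi f\le0\}.$$
This set is convex, and it is compact and metrizable in the weak-star topology, with which we equip it. For $f\in\K$ put $\chi_f=f-H$ and $\nu=-\partial_\xi f$. Then $|\chi_f|=\sgn(\xi)\chi_f$, and $\nu$ is a nonnegative measure with $\nu(B\times\R)\le|B|$ for Borel sets $B\subset\R^N$. If $\chi_f\in L^1$, then $\nu=\nu_x(\dd\xi)\,\dd x$ with probability measures $\nu_x$, we have $f(x,\xi)=\nu_x((\xi,\infty))$ a.e., and
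\begin{equation}\label{moments}
\nu(|\xi|)=\langle|\chi_f|,1\rangle,\qquad\nu(\xi^2)=2\langle|\chi_f|,|\xi|\rangle.
\end{equation}
For a function $v$ on $\R^N$ we abbreviate $\chi_v=\ind_{v>\xi}-H$. In this case $\nu_x=\delta_{v(x)}$.

\subsection{Definitions}

For $s\le t$, let $\pi_{s,t}=(\pi^x_{s,t},\pi^0_{s,t})$ be the flow on $\R^N\times\R$ of the rough differential equation
\begin{equation}\label{char}
\dd\pi^x=a(\pi)\,\dd\mathbf z,\qquad\dd\pi^0=-b(\pi)\,\dd\mathbf z,
\end{equation}
and let $\theta_{s,t}=(\theta^x_{s,t},\theta^0_{s,t})$ be the inverse of $\pi_{s,t}$. For a test function $\phi$ we write
$$\phi_t=\phi\circ\theta_{0,t}.$$
The following definitions are those of \cite{H16}, with $\partial_\xi F$ written as $-\nu$ and with functions identified up to null sets.

\begin{defin}[Kinetic measure]
A kinetic measure is a map $m$ from $\Omega$ to the nonnegative finite measures on $[0,T]\times\R^{N+1}$ with three properties. The quantity $m(\psi)$ is measurable for every $\psi\in C_0([0,T]\times\R^{N+1})$. The mass $m([0,T)\times\R^{N+1})$ has finite expectation. The process $t\mapsto m(\ind_{[0,t]}\phi)$ is progressively measurable for every $\phi\in C_0(\R^{N+1})$.
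\end{defin}

\begin{defin}[Generalized kinetic solution]
Let $F_0\in\K$ a.s., with $\E\|\chi_{F_0}\|_1<\infty$. A progressively measurable function $F$ on $\Omega\times[0,T]\times\R^{N+1}$ is a generalized kinetic solution of \eqref{eq} with initial datum $F_0$ if the following holds. We have $F(t)\in\K$ for a.e.\ $(\omega,t)$, the measures $\nu_t=-\partial_\xi F(t)$ are of the form $\nu_{t,x}(\dd\xi)\,\dd x$ with probability measures $\nu_{t,x}$, and
\begin{equation}\label{integ}
\E\esssup_{0\le t\le T}\nu_t(|\xi|)+\E\int_0^T\nu_t(\xi^2)\,\dd t<\infty.
\end{equation}
Moreover, there is a kinetic measure $m$ such that for all $\phi\in C^1_c(\R^{N+1})$ and $\alpha\in C^1_c([0,T))$, a.s.,
\begin{equation}\label{weak}
\begin{split}
\int_0^T&\langle F(t),\phi_t\rangle\,\alpha'(t)\,\dd t+\langle F_0,\phi\rangle\,\alpha(0)\\
&=-\int_0^T\alpha(t)\,\nu_t(g\phi_t)\,\dd W-\frac12\int_0^T\alpha(t)\,\nu_t(G^2\partial_\xi\phi_t)\,\dd t+\int\alpha(t)\,\partial_\xi\phi_t\,\dd m.
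\end{split}
\end{equation}
\end{defin}

\begin{defin}[Kinetic solution]
Let $u_0\in L^1\cap L^2(\Omega\times\R^N)$. A progressively measurable function $u$ is a kinetic solution of \eqref{eq} with initial datum $u_0$ if $\ind_{u>\xi}$ is a generalized kinetic solution with initial datum $\ind_{u_0>\xi}$. Condition \eqref{integ} then says that $u\in L^2(\Omega\times[0,T]\times\R^N)$ and $\E\esssup_t\|u(t)\|_1<\infty$.
\end{defin}

\subsection{The main result}

\begin{thm}[Hofmanov\'a \cite{H16}]\label{thm:main}
Assume \eqref{hyp}, and let $u_0\in L^2(\Omega;L^1(\R^N))\cap L^4(\Omega;L^2(\R^N))$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq} has a unique kinetic solution $u$. A suitable representative of it satisfies
\begin{equation}\label{est}
\E\sup_{0\le t\le T}\|u(t)\|_1^2+\E\bigg|\int_0^T\|u(t)\|_2^2\,\dd t\bigg|^2\le C\big(\E\|u_0\|_1^2+\E\|u_0\|_2^4\big).
\end{equation}
\item[(ii)] Every generalized kinetic solution with initial datum $\ind_{u_0>\xi}$ equals $\ind_{u>\xi}$ a.e., where $u$ is a kinetic solution with initial datum $u_0$.
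\item[(iii)] Any two kinetic solutions $u_1,u_2$ with initial data $u_{1,0},u_{2,0}$ satisfy, for a.e.\ $t\in[0,T]$,
$$\E\|(u_1(t)-u_2(t))^+\|_1\le\E\|(u_{1,0}-u_{2,0})^+\|_1.$$
\end{enumerate}
\end{thm}

\section{Elements of rough path theory}\label{sec:rough}

We quote one standard result on ordinary rough differential equations; see \cite[Chapters 10 and 11, in particular Proposition 11.11]{FV} and \cite[Lemma 13]{CDFO}.

\begin{thm}\label{thm:flow}
Let $\mathbf z$ be a geometric H\"older $p$-rough path and let $a,b\in\mathrm{Lip}^{\gamma+2}$ with $\gamma>p$. Then \eqref{char} generates a flow of $C^2$-diffeomorphisms, so that $\theta_{s,t}=\theta_{s,r}\circ\theta_{r,t}$ for $s\le r\le t$, and
\begin{equation}\label{flow}
\|\pi_{s,t}-\mathrm{Id}\|_{C^2_b}+\|\theta_{s,t}-\mathrm{Id}\|_{C^2_b}\le C(t-s)^{1/p},\qquad0\le s\le t\le T.
\end{equation}
The maps $\pi_{s,t}$ and $\theta_{s,t}$ are locally uniform limits of the corresponding maps for Lipschitz paths approximating $\mathbf z$.
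\end{thm}

The columns of $(a,-b)$ are divergence free, because $\diver_xa=\partial_\xi b$. They are tangent to $\{\xi=0\}$, because $b(\cdot,0)=0$. So the approximating flows and their inverses preserve Lebesgue measure and map each of the half-spaces $\{\pm\xi\ge0\}$ into itself. Both properties pass to the limit, which gives
\begin{equation}\label{inv}
\pi_{s,t}\text{ and }\theta_{s,t}\text{ preserve Lebesgue measure and the sets }\{\xi<0\},\ \{\xi=0\},\ \{\xi>0\}.
\end{equation}
In particular $H\circ\theta_{s,t}=H$. By \eqref{flow}, for $\phi\in C^1_c$ the functions $\phi_t$ are supported in a common compact set and depend continuously on $t$ in $C^1_b$. The rough path plays no further role.

\section{Contraction property}\label{sec:contraction}

To a generalized kinetic solution we associate the signed measure
$$\lambda=\tfrac12G^2\,\nu_t\,\dd t-m\qquad\text{on }[0,T)\times\R^{N+1}.$$
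By \eqref{integ}, its total variation has finite expectation. We first choose a good representative in time, in the spirit of \cite{DV,DoV}.

\begin{lemma}[Left-continuous representative]\label{lem:rep}
After modification on a null set, a generalized kinetic solution $F$ has the following properties. Almost surely, $F(0)=F_0$, the path $F:[0,T]\to\K$ is left-continuous with right limits, and
\begin{equation}\label{sup}
\sup_{0<t\le T}\langle|\chi_{F(t)}|,w\rangle=\esssup_{0\le t\le T}\langle|\chi_{F(t)}|,w\rangle\qquad\text{for }w=1\text{ and }w=|\xi|.
\end{equation}
For each $\phi\in C^1_c(\R^{N+1})$, almost surely, for all $t\in[0,T]$,
\begin{equation}\label{strong}
\langle F(t),\phi_t\rangle=\langle F_0,\phi\rangle+\int_0^t\nu_r(g\phi_r)\,\dd W+\int_{[0,t)\times\R^{N+1}}\partial_\xi\phi_r\,\dd\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Let $J^\phi_t$ be the right-hand side of \eqref{strong}. It is adapted and left-continuous with right limits. Integration by parts turns \eqref{weak} into $\int_0^T(\langle F(t),\phi_t\rangle-J^\phi_t)\alpha'(t)\,\dd t=0$. Since $\alpha'$ is an arbitrary element of $C_c([0,T))$, \eqref{strong} holds for a.e.\ $(\omega,t)$.

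Choose a countable set $\mathcal D\subset C^1_c$ that is dense in $L^1$. For a.e.\ $\omega$ there is a set $S\subset(0,T)$ of full measure on which $F(t)\in\K$ and \eqref{strong} holds for all $\phi\in\mathcal D$. Let $t\in(0,T]$, let $t_n\in S$ increase to $t$, and let $f\in\K$ be a limit point of $F(t_n)$. Since $\phi_{t_n}\to\phi_t$ in $L^1$, we get $\langle f,\phi_t\rangle=J^\phi_t$ for all $\phi\in\mathcal D$. These identities determine $f$, because $\{\phi_t:\phi\in\mathcal D\}$ is dense in $L^1$. Redefine $F(t)=f$ and $F(0)=F_0$. This changes nothing on $S$, and now \eqref{strong} holds for all $t$ and all $\phi\in\mathcal D$.

The same compactness argument shows that $F$ is left-continuous with right limits. It is adapted because the $J^\phi$ are, so it has a progressively measurable version as a function of $(\omega,t,X)$, for instance the upper limit of its mollifications in $X$. For general $\phi\in C^1_c$, the two sides of \eqref{strong} are left-continuous and agree at $0$ and a.e., hence everywhere. Finally, \eqref{sup} follows from left-continuity, because $f\mapsto\langle\sgn(\xi)\chi_f,w\rangle$ is lower semicontinuous on $\K$.
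\end{proof}

From now on we use this representative. By \eqref{sup}, \eqref{moments} and \eqref{integ}, we have $\chi_{F(t)}\in L^1(\Omega\times\R^{N+1})$ for every $t$.

Let $\varrho_\delta$ be a standard even, nonnegative mollifier on $\R^{N+1}$ supported in the ball of radius $\delta$, and put $\kappa_\delta=\varrho_\delta*\varrho_\delta$. For fixed $s$ and $\delta$, and for $r\ge s$, define the symmetric nonnegative kernel
$$k_r(X,Y)=\kappa_\delta\big(\theta_{s,r}(X)-\theta_{s,r}(Y)\big).$$
For a function $f$ or a measure $\nu$ we write $k_rf(X)=\int k_r(X,Y)f(Y)\,\dd Y$ and $k_r\nu(X)=\int k_r(X,Y)\,\nu(\dd Y)$. The next lemma is a form of the commutator estimate of \cite{GS}.

\begin{lemma}[Commutator bound]\label{lem:comm}
The kernel $k_r$ vanishes unless $|X-Y|\le C\delta$. For $f\in\K$ and $\nu=-\partial_\xi f$ we have, everywhere on $\R^{N+1}$,
\begin{equation}\label{comm}
0\le k_r\nu\le C/\delta,\qquad\big|\partial_\xi(k_rf)+k_r\nu\big|\le C(r-s)^{1/p}.
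\end{equation}
\end{lemma}

\begin{proof}
Write $\theta=\theta_{s,r}$. By \eqref{flow}, $|X-Y|\le C|\theta(X)-\theta(Y)|$, which gives the claim about the support. The first bound follows from $k_r\le C\delta^{-N-1}$ and $\nu(B\times\R)\le|B|$. Next, $k_r\nu=\int\partial_\eta k_r(\cdot,Y)f(Y)\,\dd Y$, and so
$$\big(\partial_\xi(k_rf)+k_r\nu\big)(X)=\int\nabla\kappa_\delta\big(\theta(X)-\theta(Y)\big)\cdot\big(\partial_\xi\theta(X)-\partial_\eta\theta(Y)\big)f(Y)\,\dd Y.$$
By \eqref{flow}, $|\partial_\xi\theta(X)-\partial_\eta\theta(Y)|\le C(r-s)^{1/p}|\theta(X)-\theta(Y)|$. The measure preserving substitution $Z=\theta(X)-\theta(Y)$ therefore bounds the integral by $C(r-s)^{1/p}\int|Z|\,|\nabla\kappa_\delta(Z)|\,\dd Z$. The last integral does not depend on $\delta$.
\end{proof}

\begin{prop}\label{prop:contr}
Let $F_1,F_2$ be generalized kinetic solutions and put $e(t)=\E\langle F_1(t),1-F_2(t)\rangle$. Then $e(t)\le e(0)$ for all $t\in[0,T]$.
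\end{prop}

\begin{proof}
Note that $e(t)$ is finite, since $F_1(1-F_2)\le|\chi_{F_1}|+|\chi_{F_2}|$. Define a finite measure on $[0,T)$ by $\mu(I)=\E(|\lambda_1|+|\lambda_2|)(I\times\R^{N+1})$. It suffices to prove
\begin{equation}\label{local}
e(t)-e(s)\le C(t-s)^{1/p}\mu([s,t)),\qquad0\le s<t\le T.
\end{equation}
Indeed, summing \eqref{local} over a partition of $[0,t]$ of mesh $h$ gives $e(t)-e(0)\le Ch^{1/p}\mu([0,T))$, and we let $h\to0$.

{\em Step 1: The product rule.} Fix $s<t$ and $\delta>0$. For $Z\in\R^{N+1}$ and $r\in[s,t]$ put
$$\varphi^Z_r=\varrho_\delta(Z-\theta_{s,r}),\qquad f_i(r,Z)=\langle F_i(r),\varphi^Z_r\rangle\in[0,1].$$
If $\phi=\varrho_\delta(Z-\pi_{0,s})$, then $\phi_r=\varphi^Z_r$ for $r\ge s$. So \eqref{strong} gives
$$f_i(r,Z)=f_i(s,Z)+\int_s^r\nu_{i,r'}(g\varphi^Z_{r'})\,\dd W+\int_{[s,r)\times\R^{N+1}}\partial_\xi\varphi^Z_{r'}\,\dd\lambda_i.$$
Let $F_i^*(r)=\frac12(F_i(r)+F_i(r+))\in\K$, and define $f_i^*$ and $\nu^*_{i,r}$ from $F_i^*$ as $f_i$ and $\nu_{i,r}$ are defined from $F_i$. We apply It\^o's product rule. The finite variation parts are integrated against the midpoint values $f_i^*$, which accounts exactly for the jumps. The stochastic integrals have bounded integrands, hence mean zero. Thus
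\begin{align*}
\E\big[f_1(1-f_2)\big]_{r=s}^{r=t}&=\E\int_{[s,t)\times\R^{N+1}}(1-f_2^*)\,\partial_\xi\varphi^Z_r\,\dd\lambda_1-\E\int_{[s,t)\times\R^{N+1}}f_1^*\,\partial_\xi\varphi^Z_r\,\dd\lambda_2\\
&\quad-\E\int_s^t\nu_{1,r}(g\varphi^Z_r)\cdot\nu_{2,r}(g\varphi^Z_r)\,\dd r.
\end{align*}
Now integrate over $Z\in\R^{N+1}$, using
$$\int\varphi^Z_r(X)\varphi^Z_r(Y)\,\dd Z=k_r(X,Y),\qquad\int\partial_\xi\varphi^Z_r(X)\,\dd Z=0.$$
Fubini's theorem applies, because $\int|\partial_\xi\varphi^Z_r|\,\dd Z\le C/\delta$, $k_r\nu_{i,r}\le C/\delta$ and $|g(X)||g(Y)|\le C(\xi^2+\eta^2)$. Calling the integrated left-hand side $\Delta_\delta$, we obtain
\begin{align*}
\Delta_\delta&=-\sum_{i\ne j}\E\int_{[s,t)\times\R^{N+1}}\partial_\xi\big(k_rF_j^*(r)\big)\,\dd\lambda_i\\
&\quad-\E\int_s^t\!\!\iint g(X)\cdot g(Y)\,k_r(X,Y)\,\nu_{1,r}(\dd X)\,\nu_{2,r}(\dd Y)\,\dd r.
\end{align*}

By Lemma \ref{lem:comm}, we may replace $-\partial_\xi(k_rF_j^*(r))$ by $k_r\nu^*_{j,r}$ at a total cost of $C(t-s)^{1/p}\mu([s,t))$. Since $k_r\nu^*_{j,r}\ge0$, the part $-m_i$ of $\lambda_i$ then has the favorable sign and can be dropped. In the part $\frac12G^2\nu_{i,r}\,\dd r$ we have $\nu^*_{j,r}=\nu_{j,r}$ for all but countably many $r$. The remaining three terms form a square:
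\begin{equation}\label{square}
\Delta_\delta\le C(t-s)^{1/p}\mu([s,t))+\frac12\,\E\int_s^t\!\!\iint|g(X)-g(Y)|^2\,k_r(X,Y)\,\nu_{1,r}(\dd X)\,\nu_{2,r}(\dd Y)\,\dd r.
\end{equation}

{\em Step 2: The limit $\delta\to0$.} On the support of $k_r$, the difference $|g(X)-g(Y)|$ is bounded both by $C\delta$ and by $C(|\xi|+|\eta|)$. Hence
$$|g(X)-g(Y)|^2\le C\delta\,(\delta\wedge|\xi|+\delta\wedge|\eta|).$$
Since $k_r\nu_{i,r}\le C/\delta$, the last term of \eqref{square} is at most $C\sum_i\E\int_0^T\nu_{i,r}(\delta\wedge|\xi|)\,\dd r$. This tends to zero by \eqref{integ} and dominated convergence.

To treat $\Delta_\delta$, note that $f_i(r)=\varrho_\delta*\hat F_i(r)$ with $\hat F_i(r)=F_i(r)\circ\pi_{s,r}$, and write
$$\big[f_1(1-f_2)\big]_{r=s}^{r=t}=\big(f_1(t)-f_1(s)\big)\big(1-f_2(t)\big)-f_1(s)\big(f_2(t)-f_2(s)\big).$$
By \eqref{inv}, the increment $\hat F_i(t)-\hat F_i(s)=\chi_{F_i(t)}\circ\pi_{s,t}-\chi_{F_i(s)}$ lies in $L^1(\Omega\times\R^{N+1})$. So in each product one factor converges in $L^1(\Omega\times\R^{N+1})$, while the other is bounded by $1$ and converges a.e. Therefore
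$$\Delta_\delta\longrightarrow\E\int\big[\hat F_1(1-\hat F_2)\big]_{r=s}^{r=t}\,\dd Z=e(t)-e(s),$$
where we used \eqref{inv} once more. This proves \eqref{local}.
\end{proof}

\begin{cor}[Reduction and $L^1$-contraction]\label{cor:red}
Parts \emph{(ii)} and \emph{(iii)} of Theorem \ref{thm:main} hold, and kinetic solutions are unique. The function $u$ in \emph{(ii)} is given by $u(t,x)=\int\chi_{F(t)}(x,\xi)\,\dd\xi$.
\end{cor}

\begin{proof}
Let $F_0=\ind_{u_0>\xi}$ and take $F_1=F_2=F$ in Proposition \ref{prop:contr}. Then $e(0)=0$, so $F(t)\in\{0,1\}$ a.e., for every $t$. Since $F(t)$ is nonincreasing in $\xi$ and $\chi_{F(t)}$ is integrable, $F(t)=\ind_{u(t)>\xi}$ a.e.\ with $u$ as stated. This $u$ is progressively measurable, and it is a kinetic solution by definition.

For (iii), take $F_i=\ind_{u_i>\xi}$ and use $\int\ind_{u_1>\xi}(1-\ind_{u_2>\xi})\,\dd\xi=(u_1-u_2)^+$, recalling that Lemma \ref{lem:rep} changes $F_i(t)$ only for a null set of $(\omega,t)$. Uniqueness follows from (iii) by symmetry.
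\end{proof}

\section{Existence}\label{sec:existence}

By Corollary \ref{cor:red}, it remains to construct a generalized kinetic solution with suitable bounds. Let $\mathcal E$ be the set of $\psi\in C^1(\R^{N+1})$ such that $\nabla\psi$ and $\psi(\cdot,0)$ are bounded. It contains $C^1_c$ and the function $\xi$. By \eqref{flow} and \eqref{inv}, it is stable under composition with $\theta_{s,t}$.

\subsection{The two steps of the scheme}

The first lemma describes the transport-collapse step of \cite{B84,GM,GPS}.

\begin{lemma}\label{lem:tc}
Let $v\in L^1\cap L^2(\R^N)$ and $s\le t$. Define
$$f=\chi_v\circ\theta_{s,t},\qquad\bar v(x)=\int_\R f(x,\xi)\,\dd\xi,\qquad q(x,\xi)=\int_{-\infty}^\xi(\chi_{\bar v}-f)(x,\zeta)\,\dd\zeta.$$
Then $q\ge0$, $\|\bar v\|_1\le\|v\|_1$ and $\|\bar v\|_2^2+\|q\|_1\le C\|v\|_2^2$. For all $\psi\in\mathcal E$,
\begin{equation}\label{tc}
\langle\chi_{\bar v},\psi\circ\theta_{s,t}\rangle+\langle q,\partial_\xi(\psi\circ\theta_{s,t})\rangle=\langle\chi_v,\psi\rangle.
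\end{equation}
\end{lemma}

\begin{proof}
By \eqref{inv}, $\|\bar v\|_1\le\|f\|_1=\|v\|_1$ and $0\le f+H\le1$. By \eqref{flow} and \eqref{inv}, $|\pi^0_{s,t}|\le C|\xi|$, so that $\langle|f|,|\xi|\rangle\le C\|v\|_2^2$.

Fix $x$ such that $\int(1+|\xi|)|f|\,\dd\xi<\infty$. The function $\chi_{\bar v}-f=\ind_{\bar v>\xi}-(f+H)$ is nonnegative for $\xi<\bar v(x)$, is nonpositive for $\xi>\bar v(x)$, and has integral zero. Hence $q\ge0$, and also $q=-\int_\xi^\infty(\chi_{\bar v}-f)\,\dd\zeta$. Using this formula for $\xi>0$ and the definition of $q$ for $\xi<0$, Fubini's theorem gives
$$\int\chi_{\bar v}\,\psi\,\dd\xi+\int q\,\partial_\xi\psi\,\dd\xi=\int f\psi\,\dd\xi,\qquad\psi\in\mathcal E.$$
We integrate in $x$. The choice $\psi=\xi$ yields $\frac12\|\bar v\|_2^2+\|q\|_1\le C\|v\|_2^2$. Replacing $\psi$ by $\psi\circ\theta_{s,t}$ yields \eqref{tc}.
\end{proof}

The second step involves only the noise.

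\begin{lemma}\label{lem:noise}
Let $v(s)\in L^1\cap L^2(\Omega\times\R^N)$ be $\mf_s$-measurable. For each $x$, let $v(\cdot,x)$ solve $\dd v=g(x,v)\,\dd W$ on $[s,T]$, and put $\nu_r=\delta_{v(r,x)}(\dd\xi)\,\dd x$. Then $\sup_r|v(r)|\in L^1\cap L^2(\Omega\times\R^N)$. For all $\psi\in\mathcal E$, a.s., for all $t\in[s,T]$,
\begin{align}
\langle\chi_{v(t)},\psi\rangle&=\langle\chi_{v(s)},\psi\rangle+\int_s^t\nu_r(g\psi)\,\dd W+\frac12\int_s^t\nu_r(G^2\partial_\xi\psi)\,\dd r,\label{noise}\\
\|v(t)\|_1&=\|v(s)\|_1+\int_s^t\nu_r(g\sgn\xi)\,\dd W.\label{noise1}
\end{align}
\end{lemma}

\begin{proof}
Picard iteration gives a solution that is jointly measurable in $(\omega,r,x)$. Since $|g(x,\xi)|\le C|\xi|$, the equation has the form $\dd v=v\beta\,\dd W$ with $|\beta|\le C$. So $v(r,x)$ is $v(s,x)$ times a stochastic exponential with bounded integrand. In particular its sign does not change, $\dd|v|=\sgn(v)g(x,v)\,\dd W$, and
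$$\E\sup_r|v(r,x)|^l\le C\,\E|v(s,x)|^l,\qquad l=1,2.$$
Apply It\^o's formula to $\int_0^{v(r,x)}\psi(x,\xi)\,\dd\xi$, and integrate this identity and the one for $|v|$ over $x$. All integrands are bounded by $C\sup_r(|v|+v^2)\in L^1(\Omega\times\R^N)$, so the stochastic Fubini theorem \cite{V12} applies.
\end{proof}

\subsection{The approximate solutions}

Let $t_j=j2^{-n}T$ for $0\le j\le2^n$, and let $[t]$ be the largest grid point not exceeding $t$. Put $u^n(0)=u_0$. On $[t_{j-1},t_j)$, let $u^n$ solve the equation of Lemma \ref{lem:noise}. Then apply Lemma \ref{lem:tc} on the interval $[t_{j-1},t_j]$ to $v=u^n(t_j-)$, and set $u^n(t_j)=\bar v$ and $q_j=q$. By the two lemmas, $u^n(t_j)\in L^1\cap L^2(\Omega\times\R^N)$ at each step, so the process $u^n$ is well defined. It is adapted and right-continuous. Put
$$\chi^n=\chi_{u^n},\qquad\nu^n_t=\delta_{u^n(t,x)}(\dd\xi)\,\dd x,\qquad m^n=\sum_{j=1}^{2^n}\delta_{t_j}(\dd t)\,q_j(X)\,\dd X.$$
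Let $s$ be a grid point, let $\psi\in\mathcal E$, and write $\psi_{s,r}=\psi\circ\theta_{s,[r]}$. Adding \eqref{noise} between grid points and \eqref{tc} at grid points, we get for all $t\in[s,T]$
\begin{equation}\label{exact}
\begin{split}
\langle\chi^n(t),\psi_{s,t}\rangle&+\int_{(s,t]\times\R^{N+1}}\partial_\xi\psi_{s,r}\,\dd m^n\\
&=\langle\chi^n(s),\psi\rangle+\int_s^t\nu^n_r(g\psi_{s,r})\,\dd W+\frac12\int_s^t\nu^n_r(G^2\partial_\xi\psi_{s,r})\,\dd r.
\end{split}
\end{equation}

\begin{prop}\label{prop:bounds}
For all large $n$,
$$\E\sup_{0\le t\le T}\|u^n(t)\|_1^2\le C\,\E\|u_0\|_1^2,\qquad\E\sup_{0\le t\le T}\|u^n(t)\|_2^4+\E\,m^n([0,T]\times\R^{N+1})^2\le C\,\E\|u_0\|_2^4.$$
\end{prop}

\begin{proof}
By \eqref{flow}, there is $\tau=2^{-n_0}T$ such that $\frac12\le\partial_\xi\theta^0_{s,t}\le2$ whenever $t-s\le\tau$. Let $n\ge n_0$, and let $s<T$ be a multiple of $\tau$. We claim that on $[s,s+\tau]$ each of the processes
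$$y(t)=\|u^n(t)\|_1\qquad\text{and}\qquad y(t)=\|u^n(t)\|_2^2+m^n((s,t]\times\R^{N+1})$$
satisfies an inequality
\begin{equation}\label{gron}
0\le y(t)\le2y(s)+C\int_s^ty\,\dd r+\int_s^t\beta\,\dd W,\qquad|\beta|\le Cy.
\end{equation}
For the first process, this follows from \eqref{noise1} and the bound $\|\bar v\|_1\le\|v\|_1$. For the second, take $\psi=\xi$ in \eqref{exact}. The function $\psi_{s,r}=\theta^0_{s,[r]}$ vanishes at $\xi=0$, so both $\partial_\xi\psi_{s,r}$ and $\psi_{s,r}/\xi$ lie in $[\frac12,2]$. Thus the left-hand side of \eqref{exact} is at least $\frac14y(t)$. On the right, $\langle\chi^n(s),\xi\rangle=\frac12y(s)$ and $|g\psi_{s,r}|+G^2\partial_\xi\psi_{s,r}\le C\xi^2$. This proves the claim.

After localization, \eqref{gron}, Doob's inequality and Gronwall's lemma give $\E\sup_{[s,s+\tau]}y^2\le C\,\E y(s)^2$. We apply this on the $2^{n_0}$ successive intervals of length $\tau$.
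\end{proof}

\subsection{Convergence of the scheme}

The next result completes the proof of Theorem \ref{thm:main}, since \eqref{better} implies \eqref{est}.

\begin{thm}
Let $u_0$ be as in Theorem \ref{thm:main}. Then \eqref{eq} has a kinetic solution $u$ with
\begin{equation}\label{better}
\E\sup_{0\le t\le T}\|u(t)\|_1^2\le C\,\E\|u_0\|_1^2,\qquad\E\sup_{0\le t\le T}\|u(t)\|_2^4\le C\,\E\|u_0\|_2^4.
\end{equation}
\end{thm}

\begin{proof}
{\em Step 1: Weak limits.} We have $\|\chi^n(t)\|_2^2=\|u^n(t)\|_1$. So by Proposition \ref{prop:bounds}, $(\chi^n)$ is bounded in the Hilbert space of progressively measurable elements of $L^2(\Omega\times[0,T]\times\R^{N+1})$. Likewise $(m^n)$ is bounded in the space of weak-star measurable random measures with square integrable total variation. This space is the dual of $L^2(\Omega;C_0([0,T]\times\R^{N+1}))$, see \cite[Theorem 8.20.3]{E65}. By the Banach--Alaoglu theorem, $(\chi^n,m^n)$ has a cluster point $(\chi,m)$ for the product of the weak and the weak-star topology. Put $F=\chi+H$ and $F_0=\ind_{u_0>\xi}$.

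Consider the conditions that $\chi(t)+H\in\K$ for a.e.\ $(\omega,t)$ and that
\begin{equation}\label{limit}
\E\esssup_t\langle|\chi(t)|,1\rangle^2\le C\,\E\|u_0\|_1^2,\qquad\E\esssup_t\langle|\chi(t)|,|\xi|\rangle^2\le C\,\E\|u_0\|_2^4.
\end{equation}
They define a convex subset of $L^2$ that contains $\chi^n$ for large $n$. This set is closed by Fatou's lemma, hence weakly closed, so it contains $\chi$. By \eqref{moments}, $F$ satisfies \eqref{integ}.

The measure $m$ is nonnegative and its mass has finite expectation. If $\psi\in C_0([0,T]\times\R^{N+1})$ vanishes after time $t$, then $m^n(\psi)$ lies in the weakly closed subspace $L^2(\Omega,\mf_t)$, and hence so does $m(\psi)$. Since the filtration is right-continuous, it follows that the right-continuous process $t\mapsto m(\ind_{[0,t]}\phi)$ is adapted for every $\phi\in C_0(\R^{N+1})$. So $m$ is a kinetic measure.

{\em Step 2: The equation.} Let $\phi\in C^2_c(\R^{N+1})$ and $\alpha\in C^1_c([0,T))$. Take $s=0$ and $\psi=\phi$ in \eqref{exact}, add the identity $\langle H,\phi_{[t]}\rangle=\langle H,\phi\rangle$, and integrate against $\alpha'(t)\,\dd t$. We find that $(\chi^n+H,m^n)$ satisfies \eqref{weak} with $\phi_{[t]}$ in place of $\phi_t$. In the term with $m^n$ this makes no difference, because $m^n$ is carried by the grid. In the other terms, $\phi_{[t]}-\phi_t\to0$ in $C^1_b$ uniformly in $t$, the supports stay in a fixed compact set, and $\nu^n_t(B\times\R)\le|B|$. Therefore, if $R(\chi^n,m^n)$ denotes the difference of the two sides of \eqref{weak} itself, then $R(\chi^n,m^n)\to0$ in $L^2(\Omega)$.

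Since $g(\cdot,0)=0$, we can write
$$\nu_t(g\phi_t)=\langle\chi(t),\partial_\xi(g\phi_t)\rangle,\qquad\nu_t(G^2\partial_\xi\phi_t)=\langle\chi(t),\partial_\xi(G^2\partial_\xi\phi_t)\rangle,$$
and similarly for $\chi^n$. The functions paired with $\chi(t)$ are bounded and have a common compact support. By the It\^o isometry, $R$ is thus an affine map that is continuous from the topology of Step 1 to the weak topology of $L^2(\Omega)$. So $R(\chi,m)=0$, which is \eqref{weak}. Approximation in $C^1_b$ with a common compact support extends \eqref{weak} to $\phi\in C^1_c$. Hence $F$ is a generalized kinetic solution with initial datum $\ind_{u_0>\xi}$.

{\em Step 3: Conclusion.} Pass to the representative of Lemma \ref{lem:rep}. By Corollary \ref{cor:red}, $u=\int\chi_F\,\dd\xi$ is a kinetic solution, and $u(0)=u_0$. Almost surely, for every $t$ we have $u(t,x)=\int\xi\,\nu_{t,x}(\dd\xi)$ for a.e.\ $x$. Jensen's inequality and \eqref{moments} give
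$$\|u(t)\|_1\le\langle|\chi_{F(t)}|,1\rangle,\qquad\|u(t)\|_2^2\le2\langle|\chi_{F(t)}|,|\xi|\rangle.$$
Now \eqref{better} follows from \eqref{sup} and \eqref{limit}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} C. Bauzet, On a time-splitting method for a scalar conservation law with a multiplicative stochastic perturbation and numerical experiments, J. Evol. Equ. 14 (2014) 333--356.
\bibitem{B84} Y. Brenier, Averaged multivalued solutions for scalar conservation laws, SIAM J. Numer. Anal. 21 (1984) 1013--1037.
\bibitem{CDFO} D. Crisan, J. Diehl, P.\,K. Friz, H. Oberhauser, Robust filtering: correlated noise and multidimensional observation, Ann. Appl. Probab. 23 (2013) 2139--2160.
\bibitem{DV} A. Debussche, J. Vovelle, Scalar conservation laws with stochastic forcing, J. Funct. Anal. 259 (2010) 1014--1042; revised version, arXiv:1001.5415.
\bibitem{DGHT} A. Deya, M. Gubinelli, M. Hofmanov\'a, S. Tindel, A priori estimates for rough PDEs with application to rough conservation laws, J. Funct. Anal. 276 (2019) 3577--3645.
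\bibitem{DOR} J. Diehl, H. Oberhauser, S. Riedel, A L\'evy area between Brownian motion and rough paths with applications to robust nonlinear filtering and rough partial differential equations, Stochastic Process. Appl. 125 (2015) 161--181.
\bibitem{DoV} S. Dotti, J. Vovelle, Convergence of approximations to stochastic scalar conservation laws, arXiv:1611.00984.
\bibitem{E65} R.\,E. Edwards, Functional Analysis: Theory and Applications, Holt, Rinehart and Winston, New York, 1965.
\bibitem{FN} J. Feng, D. Nualart, Stochastic scalar conservation laws, J. Funct. Anal. 255 (2008) 313--373.
\bibitem{FG} P.\,K. Friz, B. Gess, Stochastic scalar conservation laws driven by rough paths, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016) 933--963.
\bibitem{FV} P.\,K. Friz, N.\,B. Victoir, Multidimensional Stochastic Processes as Rough Paths, Cambridge University Press, Cambridge, 2010.
\bibitem{GK} L. Galimberti, K.\,H. Karlsen, Well-posedness theory for stochastically forced conservation laws on Riemannian manifolds, arXiv:1904.03623.
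\bibitem{GPS} B. Gess, B. Perthame, P.\,E. Souganidis, Semi-discretization for stochastic scalar conservation laws with multiple rough fluxes, SIAM J. Numer. Anal. 54 (2016) 2187--2209.
\bibitem{GS} B. Gess, P.\,E. Souganidis, Scalar conservation laws with multiple rough fluxes, Commun. Math. Sci. 13 (2015) 1569--1597.
\bibitem{GM} Y. Giga, T. Miyakawa, A kinetic construction of global solutions of first order quasilinear equations, Duke Math. J. 50 (1983) 505--515.
\bibitem{H15} M. Hofmanov\'a, A Bhatnagar--Gross--Krook approximation to stochastic scalar conservation laws, Ann. Inst. H. Poincar\'e Probab. Stat. 51 (2015) 1500--1528.
\bibitem{H16} M. Hofmanov\'a, Scalar conservation laws with rough flux and stochastic forcing, Stoch. Partial Differ. Equ. Anal. Comput. 4 (2016) 635--690; arXiv:1503.03631.
\bibitem{HR} H. Holden, N.\,H. Risebro, Conservation laws with a random source, Appl. Math. Optim. 36 (1997) 229--241.
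\bibitem{KS} K.\,H. Karlsen, E.\,B. Storr{\o}sten, Analysis of a splitting method for stochastic balance laws, arXiv:1601.02428.
\bibitem{Kim} J.\,U. Kim, On a stochastic scalar conservation law, Indiana Univ. Math. J. 52 (2003) 227--256.
\bibitem{KN} K. Kobayasi, D. Noboriguchi, A time-splitting approach to quasilinear degenerate parabolic stochastic partial differential equations, arXiv:1606.01596.
\bibitem{K70} S.\,N. Kru\v{z}kov, First order quasilinear equations with several independent variables, Mat. Sb. 81 (123) (1970) 228--255.
\bibitem{LPS13} P.-L. Lions, B. Perthame, P.\,E. Souganidis, Scalar conservation laws with rough (stochastic) fluxes, Stoch. Partial Differ. Equ. Anal. Comput. 1 (2013) 664--686.
\bibitem{LPS14} P.-L. Lions, B. Perthame, P.\,E. Souganidis, Scalar conservation laws with rough (stochastic) fluxes: the spatially dependent case, arXiv:1403.4424.
\bibitem{LPT} P.-L. Lions, B. Perthame, E. Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, J. Amer. Math. Soc. 7 (1994) 169--191.
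\bibitem{P02} B. Perthame, Kinetic Formulation of Conservation Laws, Oxford University Press, Oxford, 2002.
\bibitem{V12} M. Veraar, The stochastic Fubini theorem revisited, Stochastics 84 (2012) 543--551.
\end{thebibliography}

\end{document}
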